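\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\ind}{\mathcal{I}}
\newcommand{\cs}{\mathcal{C}}
\newcommand{\lfg}{[\mathcal{F}]_{1}}
\newcommand{\derived}{\mathfrak{D}([\mathcal{F}]_{1})}
\newcommand{\tfg}{[\mathcal{R}_{\mathcal{C}}]}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Derived \(\LL^{1}\) Full Groups of Flows via Monotone Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of F.~Le Ma\^{\i}tre and K.~Slutsky that the topological
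  derived subgroup of the \(\LL^{1}\) full group of a free measure-preserving flow is the kernel of
  the index map. Ergodicity is not assumed. We cut the orbits into long intervals and, within each
  interval, match the points that leave it with the points that enter it in increasing order. A
  single flux identity bounds the cost of this operation. It shows that the distance from any
  element to the set of commutators is the norm of its index.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The full group of a measure-preserving action, which goes back to H.~Dye~\cite{Dye59}, depends only
on the partition of the space into orbits. More of the dynamics is retained if the elements are
required to move points by an integrable distance. The resulting \(\LL^{1}\) full groups were defined
for \(\Z\)-actions by F.~Le Ma\^{\i}tre~\cite{LM18}, as measurable counterparts of the topological
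full groups of~\cite{GPS99}. They were extended to actions of Polish normed groups by
F.~Le Ma\^{\i}tre and K.~Slutsky~\cite{LMS}. K.~Slutsky~\cite{Slu26} has recently shown that the
\(\LL^{1}\) full group of a free ergodic flow determines the flow up to a rescaling of time.

For actions of \(\Z\) and of \(\R\), the average displacement of a transformation defines a
homomorphism on the \(\LL^{1}\) full group, called the index map. Its kernel was identified with the
closure of the commutator subgroup in~\cite[Cor.~4.20]{LM18} for ergodic \(\Z\)-actions, and
in~\cite{Der25} for A.~Derimay's commensurating full groups. The corresponding statement for flows
is the central and hardest theorem of~\cite{LMS}. The purpose of this paper is to prove it by an
elementary argument.

\subsection{Main result}
\label{sec:main-result}

Let \(\lfg\) be the \(\LL^{1}\) full group of a flow \(\mathcal{F}\), and let \(\derived\) be its
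topological derived subgroup. The index map \(\ind\) takes values in \(\LL^{1}(\mathcal{E},p)\),
where \((\mathcal{E},p)\) is the space of ergodic components. The definitions are recalled below.

\begin{theorem}
  \label{thm:main}
  Let \(\mathcal{F}\) be a free measure-preserving flow on a standard probability space. For every
  \(T \in \lfg\),
  \begin{equation}
    \label{eq:main}
    \inf_{S \in \derived} \norm{TS^{-1}}_{1} = \norm{\ind(T)}_{1},
  \end{equation}
  and the infimum is unchanged if \(S\) ranges over single commutators. In particular,
  \[ \ker \ind = \derived, \]
  and \(\ind\) induces an isometric isomorphism from the topological abelianization of \(\lfg\) onto
  \(\LL^{1}(\mathcal{E},p)\), which is \(\R\) when the flow is ergodic.
\end{theorem}

This contains Theorems~1.4 and~10.1 and Proposition~6.7 of~\cite{LMS}. The proof given there, which
is the only earlier one known to us, starts from the Hopf decomposition of \(T\). The conservative
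part is handled in Chapter~8 by a combinatorial study of intermitted transformations. The
dissipative part is handled in Chapter~9. It is first reduced to a monotone transformation, and then
made periodic by means of copious sets, two successive modifications, and a partition of the flow
into pieces of nearly constant flux. Finally, the theory of finitely full groups from Chapter~3
places the periodic elements in the derived subgroup.

Our argument has no cases, and it never iterates \(T\). A sparse cross-section cuts the orbits into
long intervals, which we call tiles. We keep \(T\) at the points that stay in their tile. In each
tile, the points that leave are sent in increasing order onto the points that arrive. The key
estimate, Lemma~\ref{lem:rematching}, says that if \(\ind(T) = 0\), then the new arcs are on average
no longer than the few arcs they replace. The resulting transformation preserves every tile, and
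Rokhlin's lemma shows that it is a limit of commutators.

Several ingredients have precedents. The plan of modifying \(T\) only where it crosses a sparse
cross-section is that of~\cite{LMS}. So are the tail estimate in Section~\ref{sec:conclusions} and
the appeal to Rokhlin's lemma (see Lemmas~8.6 and~8.7 there). The closest earlier statement to our
key estimate is~\cite[Lem.~8.3]{LMS}, which proves the same inequality for conservative \(T\), using
the first return to the tile where we use the increasing matching. The idea that a vanishing index
allows one to separate the two sides of a cut also appears in H.~Matui's work on topological full
groups~\cite[Lem.~4.1]{Mat06}. Lemma~\ref{lem:matching} is the classical solution of the transport
problem on the line, together with the derivative of its dual potential
(see~\cite{Val74} and~\cite[Ch.~2]{Vil03}). Writing a periodic transformation as a commutator is a
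standard step in proofs of perfectness, such as A.~Fathi's~\cite{Fat78}. Our contribution is to use
the increasing matching and to bound its cost through the flux. No result of~\cite{LMS} is used in
the proof.

\subsection{Preliminaries}
\label{sec:preliminaries}

Throughout, \(\mathcal{F}\) is a free Borel action \((x,t) \mapsto x + t\) of \(\R\) on a standard
probability space \((X,\mu)\) that preserves \(\mu\). Lebesgue measure is denoted by \(\lambda\).
Transformations and bijections are understood up to null sets.

\subsubsection*{The \(\LL^{1}\) full group}
If a Borel map \(T\), possibly partial, sends points into their own orbits, its \textbf{cocycle}
\(\rho_{T}\) is defined by \(Tx = x + \rho_{T}(x)\). The \textbf{\(\LL^{1}\) full group} \(\lfg\)
consists of all such \(T \in \Aut(X,\mu)\) for which
\(\norm{T}_{1} = \int_{X} \abs{\rho_{T}}\, d\mu\) is finite. We have
\(\rho_{TS} = \rho_{T} \circ S + \rho_{S}\), and the topology of \(\lfg\) is given by the metric
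\[ d(T,S) = \norm{TS^{-1}}_{1} = \int_{X} \abs{\rho_{T} - \rho_{S}}\, d\mu. \]
The \textbf{derived subgroup} \(\derived\) is the closure of the group generated by the commutators.
The \textbf{topological abelianization} is \(\lfg/\derived\) with the quotient norm, which is the
left-hand side of Eq.~\eqref{eq:main}.

Let \(\mathcal{M}\) be the \(\sigma\)-algebra of flow-invariant Borel sets. The ergodic
decomposition~\cite{Var63} writes \(\mu\) as the average, with respect to a probability measure
\(p\), of the set \(\mathcal{E}\) of ergodic invariant probability measures. It identifies
\(\LL^{1}(\mathcal{E},p)\) with \(\LL^{1}(X,\mathcal{M},\mu)\), and we work with the latter space.

\subsubsection*{Cross-sections}
We use the representation of a flow as a flow under a function~\cite{AK42,Wag88} in the following
form (see~\cite[Sec.~2]{Slu19} for the bounds on the gaps and~\cite[Prop.~4.3]{KPV15} for the
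measure). For every \(L > 0\) there is a Borel set \(\cs \subseteq X\) that meets each orbit in a
bi-infinite sequence, in which the distance \(\gap(c)\) from a point \(c\) to the next one lies in
\([L,2L]\). Moreover, there is a finite measure \(\nu\) on \(\cs\) such that \((c,t) \mapsto c + t\)
is a measure-preserving Borel bijection from \(\{(c,t) : c \in \cs,\ 0 \le t < \gap(c)\}\), equipped
with \(\nu \times \lambda\), onto \((X,\mu)\). Note that \(\nu(\cs) \le 1/L\).

We call \(\cs\) a \textbf{cross-section of scale \(L\)}, and the intervals \(c + [0,\gap(c))\) its
\textbf{tiles}. Let \(\pi(x) \in \cs\) be the left endpoint of the tile of \(x\). Let
\(\lambda_{c}\) be Lebesgue measure on the tile of \(c\), so that
\(\mu(A) = \int_{\cs} \lambda_{c}(A)\, d\nu(c)\). The transformations \(S \in \Aut(X,\mu)\) with
\(\pi \circ S = \pi\) form a subgroup \(\tfg\) of \(\lfg\), on which
\begin{equation}
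  \label{eq:uniform}
  d(S,S') \le 2L\, \mu(\{x : Sx \ne S'x\}).
\end{equation}

\subsubsection*{Rokhlin's lemma}
A transformation is \textbf{periodic} if almost all of its orbits are finite. We need Rokhlin's
lemma~\cite{Hal56} in the following form. For every \(S \in \Aut(X,\mu)\) and \(\epsilon > 0\),
there is a periodic \(P \in \Aut(X,\mu)\) that is piecewise a power of \(S\) and differs from \(S\)
on a set of measure less than \(\epsilon\). To obtain it, keep \(S\) on its finite orbits. On the
aperiodic part, close up a tall Rokhlin tower and fix the points outside the tower.

\section{The index map}
\label{sec:index-map}

The index can be viewed either as the mean displacement of points or as the net flux across a point.
We take the first view as the definition and derive the second. The \textbf{index} of
\(T \in \lfg\) is the conditional expectation
\[ \ind(T) = \mathbb{E}(\rho_{T} \mid \mathcal{M}) \in \LL^{1}(X,\mathcal{M},\mu). \]

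\begin{lemma}
  \label{lem:index}
  The index map is a surjective \(1\)-Lipschitz homomorphism. In particular, it vanishes on
  \(\derived\).
\end{lemma}

\begin{proof}
  Every \(S \in \lfg\) preserves \(\mu\) and each set in \(\mathcal{M}\), so \(\rho_{T} \circ S\)
  and \(\rho_{T}\) have the same conditional expectation. Thus \(\ind(TS) = \ind(T) + \ind(S)\). The
  map is \(1\)-Lipschitz because conditional expectation is a contraction of \(\LL^{1}\). Finally,
  let \(f\) be an invariant integrable function. It is almost surely constant for each ergodic
  invariant measure, so the bijection \(x \mapsto x + f(x)\) preserves each of these measures, and
  hence \(\mu\). This bijection has index \(f\).
\end{proof}

For a bounded Borel function \(g : X \to \R\), we write
\[ \int_{x}^{Tx} g = \int_{0}^{\rho_{T}(x)} g(x+t)\, dt \]
for the oriented integral of \(g\) along the \textbf{arc} from \(x\) to \(Tx\).

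\begin{lemma}[Flux identity]
  \label{lem:flux}
  For every \(T \in \lfg\) and every bounded Borel \(g : X \to \R\),
  \[ \int_{X} \Bigl(\int_{x}^{Tx} g\Bigr)\, d\mu(x) = \int_{X} g \cdot \ind(T)\, d\mu. \]
\end{lemma}

\begin{proof}
  Denote the left-hand side by \(\Lambda(g)\). Let \(k(x,t)\) be \(1\) if \(0 < t < \rho_{T}(x)\),
  be \(-1\) if \(\rho_{T}(x) < t < 0\), and be \(0\) otherwise. The function \(k\) is
  \((\mu \times \lambda)\)-integrable, so Fubini's theorem and the substitution \(y = x + t\) give
  \[ \Lambda(g) = \int_{X} gh\, d\mu, \qquad \text{where } h(y) = \int_{\R} k(y-t,t)\, dt. \]
  We must show that \(h = \ind(T)\). Fix \(s \in \R\), and put \(g_{s}(x) = g(x+s)\) and
  \(G(x) = \int_{0}^{s} g(x+t)\, dt\). Then
  \[ \int_{x}^{Tx} g_{s} - \int_{x}^{Tx} g = G(Tx) - G(x). \]
  Since \(G\) is bounded and \(T\) preserves \(\mu\), we get \(\Lambda(g_{s}) = \Lambda(g)\). As
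  \(g\) is arbitrary, \(h(y-s) = h(y)\) for almost all \(y\). By Fubini's theorem, \(h\) is
  essentially constant on almost every orbit, so it agrees almost everywhere with an
  \(\mathcal{M}\)-measurable function. Taking for \(g\) the indicator of a set
  \(Y \in \mathcal{M}\) yields \(\int_{Y} h\, d\mu = \int_{Y} \rho_{T}\, d\mu\), whence
  \(h = \ind(T)\).
\end{proof}

The value \(h(y)\) is the Lebesgue measure of the set of points whose arcs pass over \(y\) forwards,
minus that of the set of points whose arcs pass over it backwards. This is how the index is defined
in~\cite[Def.~6.5]{LMS}, so the two definitions agree.

\section{Monotone matchings}
\label{sec:matchings}

In this section and the next, \(\cs\) is a fixed cross-section of scale \(L\). Two sets that have the
same measure in each tile can be matched in increasing order. A forward arc of this matching never
overlaps a backward one, so a single function \(g\) records the directions of all the arcs.

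\begin{lemma}
  \label{lem:matching}
  Let \(A, B \subseteq X\) be Borel sets with \(\lambda_{c}(A) = \lambda_{c}(B)\) for
  \(\nu\)-almost all \(c\). There are a measure-preserving bijection \(\phi : A \to B\) with
  \(\pi \circ \phi = \pi\) and a Borel function \(g : X \to [-1,1]\) such that
  \begin{equation}
    \label{eq:direction}
    \int_{x}^{\phi x} g = \abs{\rho_{\phi}(x)} \qquad \text{for almost all } x \in A.
  \end{equation}
\end{lemma}

\begin{proof}
  Put \(m_{A}(c,t) = \lambda_{c}(A \cap (c + [0,t]))\) for \(t \ge 0\). This is a Borel function that
  is continuous and nondecreasing in \(t\). On the set
  \(Z = \{(c,s) : 0 < s < \lambda_{c}(A) = \lambda_{c}(B)\}\), define
  \(q_{A}(c,s) = \min\{t : m_{A}(c,t) = s\} < \gap(c)\). Then
  \begin{equation}
    \label{eq:quantile}
    q_{A}(c,s) \le t \iff s \le m_{A}(c,t).
  \end{equation}
  This shows that \(q_{A}\) is Borel, and that the injection \(s \mapsto c + q_{A}(c,s)\) sends
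  Lebesgue measure on \((0,\lambda_{c}(A))\) to the restriction of \(\lambda_{c}\) to \(A\). Hence
  \((c,s) \mapsto c + q_{A}(c,s)\) is an isomorphism from \((Z,\nu \times \lambda)\) onto
  \((A,\mu)\). The same holds for \(B\), and we set
  \[ \phi\bigl(c + q_{A}(c,s)\bigr) = c + q_{B}(c,s), \qquad
    g(c+t) = \operatorname{sign}\bigl(m_{A}(c,t) - m_{B}(c,t)\bigr) \]
  for \((c,s) \in Z\) and \(0 \le t < \gap(c)\). If \(q_{A}(c,s) \le t < q_{B}(c,s)\), then
  \(m_{B}(c,t) < s \le m_{A}(c,t)\) by Eq.~\eqref{eq:quantile}. Thus \(g = 1\) inside every forward
  arc of \(\phi\). By symmetry, \(g = -1\) inside every backward arc, and Eq.~\eqref{eq:direction}
  follows.
\end{proof}

As a first application, we show that transformations preserving the tiles lie in the derived
subgroup.

\begin{proposition}
  \label{prop:commutators}
  Every element of \(\tfg\) is a limit of commutators. In particular, \(\tfg \subseteq \derived\).
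\end{proposition}

\begin{proof}
  By Rokhlin's lemma and Eq.~\eqref{eq:uniform}, it is enough to write a periodic \(P \in \tfg\) as
  a commutator. Let \(B_{n}\) be the set of leftmost points of the \(P\)-orbits of size \(n\). Split
  \(B_{n}\) at its median in each tile, that is, put
  \[ B_{n}' = \{c + t \in B_{n} : 0 \le t < \gap(c),\ m_{B_{n}}(c,t) < \lambda_{c}(B_{n})/2\}. \]
  Lemma~\ref{lem:matching} gives a matching \(\phi_{n} : B_{n}' \to B_{n} \setminus B_{n}'\). Let
  \(V \in \tfg\) be the involution that exchanges \(P^{k}x\) and \(P^{-k}\phi_{n}(x)\) for all
  \(n \ge 1\), \(x \in B_{n}'\) and \(k \in \Z/n\Z\). Then \(VP^{-1}V = P\), and \(V\) exchanges the
  \(P\)-invariant set \(Y = \bigcup_{n,k} P^{k}(B_{n}')\) with its complement. Let \(U \in \tfg\) be
  equal to \(P\) on \(Y\) and to the identity elsewhere. Then \(VU^{-1}V\) is the identity on \(Y\)
  and is equal to \(P\) elsewhere, so \(P = UVU^{-1}V^{-1}\).
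\end{proof}

\section{Approximation by tile-preserving transformations}
\label{sec:approximation}

We now turn an arbitrary \(T \in \lfg\) into an element of \(\tfg\) by changing it on its
\textbf{departure set}
\[ D = \{x \in X : \pi(Tx) \ne \pi(x)\}. \]
Choosing the new values carelessly could create arcs as long as the tiles, which would cancel the
gain from \(D\) being small. The increasing matching avoids this.

\begin{lemma}
  \label{lem:rematching}
  For every \(T \in \lfg\), there is \(S \in \tfg\) that agrees with \(T\) outside \(D\) and
  satisfies
  \[ \int_{D} \abs{\rho_{S}}\, d\mu \le \int_{D} \abs{\rho_{T}}\, d\mu + \norm{\ind(T)}_{1}. \]
\end{lemma}

\begin{proof}
  For every Borel \(W \subseteq \cs\), the transformation \(T\) maps \(\pi^{-1}(W) \setminus D\) onto
  \(\pi^{-1}(W) \setminus T(D)\). Therefore
  \(\mu(\pi^{-1}(W) \cap D) = \mu(\pi^{-1}(W) \cap T(D))\) for all \(W\), which means that
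  \(\lambda_{c}(D) = \lambda_{c}(T(D))\) for \(\nu\)-almost all \(c\). Let \(\phi : D \to T(D)\) and
  \(g\) be given by Lemma~\ref{lem:matching}. Define \(S\) to be \(\phi\) on \(D\) and \(T\)
  elsewhere. Then \(S \in \tfg\), so \(\ind(S) = 0\) by Proposition~\ref{prop:commutators} and
  Lemma~\ref{lem:index}.

  Apply Lemma~\ref{lem:flux} to \(S\) and to \(T\), with this function \(g\), and subtract. The
  contributions of \(X \setminus D\) cancel, which leaves
  \[ \int_{D} \Bigl(\int_{x}^{Sx} g\Bigr)\, d\mu(x)
    = \int_{D} \Bigl(\int_{x}^{Tx} g\Bigr)\, d\mu(x) - \int_{X} g \cdot \ind(T)\, d\mu. \]
  The left-hand side equals \(\int_{D} \abs{\rho_{S}}\, d\mu\) by Eq.~\eqref{eq:direction}. Since
  \(\abs{g} \le 1\), the right-hand side is at most
  \(\int_{D} \abs{\rho_{T}}\, d\mu + \norm{\ind(T)}_{1}\).
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

It remains to let the scale of the cross-section tend to infinity.

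\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let \(T \in \lfg\). By Lemma~\ref{lem:index}, every \(S \in \derived\) satisfies
  \[ d(T,S) \ge \norm{\ind(T) - \ind(S)}_{1} = \norm{\ind(T)}_{1}. \]

  For the reverse inequality, fix \(\epsilon > 0\). Choose \(K > 0\) such that
  \(\int_{\{\abs{\rho_{T}} > K\}} \abs{\rho_{T}}\, d\mu < \epsilon\), and take a cross-section
  \(\cs\) of scale \(L > 2K^{2}/\epsilon\). A point \(x \in D\) with \(\abs{\rho_{T}(x)} \le K\) lies
  within distance \(K\) of an endpoint of its tile. The set of such points has measure at most
  \(2K\nu(\cs) \le 2K/L\), so
  \[ \int_{D} \abs{\rho_{T}}\, d\mu \le \epsilon + 2K^{2}/L < 2\epsilon. \]
  The transformation \(S \in \tfg\) provided by Lemma~\ref{lem:rematching} therefore satisfies
  \[ d(T,S) \le \int_{D} \abs{\rho_{T}}\, d\mu + \int_{D} \abs{\rho_{S}}\, d\mu
    < 4\epsilon + \norm{\ind(T)}_{1}, \]
  and it is a limit of commutators by Proposition~\ref{prop:commutators}. This proves
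  Eq.~\eqref{eq:main}, both for \(\derived\) and for the set of commutators.

  Since \(\derived\) is closed, it follows that \(T \in \derived\) if and only if \(\ind(T) = 0\).
  The index map is surjective by Lemma~\ref{lem:index}, so it induces an isomorphism from
  \(\lfg/\derived\) onto \(\LL^{1}(\mathcal{E},p)\). This isomorphism is an isometry by
  Eq.~\eqref{eq:main}.
\end{proof}

\begin{thebibliography}{KPV15}

\bibitem[AK42]{AK42}
W.~Ambrose and S.~Kakutani.
Structure and continuity of measurable flows.
\emph{Duke Math. J.}, 9:25--42, 1942.

\bibitem[Der25]{Der25}
A.~Derimay.
On the commensurating full group.
arXiv:2504.03535, 2025.

\bibitem[Dye59]{Dye59}
H.~A. Dye.
On groups of measure preserving transformations.~I.
\emph{Amer. J. Math.}, 81(1):119--159, 1959.

\bibitem[Fat78]{Fat78}
A.~Fathi.
Le groupe des transformations de \([0,1]\) qui pr\'eservent la mesure de Lebesgue est un groupe
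simple.
\emph{Israel J. Math.}, 29:302--308, 1978.

\bibitem[GPS99]{GPS99}
T.~Giordano, I.~F. Putnam, and C.~F. Skau.
Full groups of Cantor minimal systems.
\emph{Israel J. Math.}, 111:285--320, 1999.

\bibitem[Hal56]{Hal56}
P.~R. Halmos.
\emph{Lectures on Ergodic Theory}.
Mathematical Society of Japan, 1956.

\bibitem[KPV15]{KPV15}
D.~Kyed, H.~D. Petersen, and S.~Vaes.
\(L^{2}\)-Betti numbers of locally compact groups and their cross section equivalence relations.
\emph{Trans. Amer. Math. Soc.}, 367(7):4917--4956, 2015.

\bibitem[LM18]{LM18}
F.~Le Ma\^{\i}tre.
On a measurable analogue of small topological full groups.
\emph{Adv. Math.}, 332:235--286, 2018.

\bibitem[LMS21]{LMS}
F.~Le Ma\^{\i}tre and K.~Slutsky.
\emph{\(\LL^{1}\) Full Groups of Flows}.
arXiv:2108.09009, 2021. Numbering follows the revised version.

\bibitem[Mat06]{Mat06}
H.~Matui.
Some remarks on topological full groups of Cantor minimal systems.
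\emph{Internat. J. Math.}, 17(2):231--251, 2006.

\bibitem[Slu19]{Slu19}
K.~Slutsky.
Regular cross sections of Borel flows.
\emph{J. Eur. Math. Soc.}, 21(7):1985--2050, 2019.

\bibitem[Slu26]{Slu26}
K.~Slutsky.
The analogue of Belinskaya's theorem for measure-preserving flows.
arXiv:2607.14444, 2026.

\bibitem[Val74]{Val74}
S.~S. Vallender.
Calculation of the Wasserstein distance between probability distributions on the line.
\emph{Theory Probab. Appl.}, 18(4):784--786, 1974.

\bibitem[Var63]{Var63}
V.~S. Varadarajan.
Groups of automorphisms of Borel spaces.
\emph{Trans. Amer. Math. Soc.}, 109:191--220, 1963.

\bibitem[Vil03]{Vil03}
C.~Villani.
\emph{Topics in Optimal Transportation}, volume~58 of \emph{Graduate Studies in Mathematics}.
American Mathematical Society, 2003.

\bibitem[Wag88]{Wag88}
V.~M. Wagh.
A descriptive version of Ambrose's representation theorem for flows.
\emph{Proc. Indian Acad. Sci. Math. Sci.}, 98:101--108, 1988.

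\end{thebibliography}

\end{document}
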